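\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator*{\res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\tJ}{\tilde{J}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\tZ}{\tilde{Z}}
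\begin{document}
\title[Linear stability of elastic $2$-line solitons]
{A short proof of linear stability of elastic $2$-line solitons
for the KP-II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Mizumachi proved that the $2$-line solitons of P-type and of O-type of the
KP-II equation are asymptotically linearly stable in exponentially weighted
spaces. We give a short proof of his theorems. The Green function of the
linearized equation is the $x$-derivative of a product of two integrals of
Airy type, and the theorems follow by moving the two contours. The proof uses
no spectral theory, and it allows every weight exponent below the decay rate
of the line soliton under observation.
\end{abstract}
\maketitle

\section{Introduction}
The KP-II equation
\begin{equation}\label{eq:KPII}
\pd_x(4\pd_tu+\pd_x^3u+3\pd_x(u^2))+3\pd_y^2u=0
\end{equation}
models long waves whose profile varies slowly along the crest (\cite{KP}).
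For its $1$-line solitons, the damped modes that travel along the crest were
found in \cite{Burtsev}, spectral stability is due to \cite{APS}, and nonlinear
stability on $\R^2$ is due to \cite{Miz15}.

Mizumachi \cite{Miz24} treated the $2$-line solitons of P-type and of O-type.
He proved four theorems, one for each line soliton of each type. They say that,
in a weighted norm which moves with the chosen line soliton, a solution of the
linearized equation is an explicit local phase shift of that soliton up to an
error $O(t^{-1/4})$. For the smaller soliton of P-type, the initial data have to
satisfy an orthogonality condition. His proof constructs spectral projections
and inverses of linearized Miura transformations, determines the spectra
associated with oblique $1$-line solitons, excludes eigenvalues, and then
applies the Gearhart--Pr\"uss theorem. His recent work \cite{MizY} on resonant
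solitons develops the same method. We know of no other proof.

This paper proves the four theorems directly (Theorems~\ref{thm:P14} and
\ref{thm:P23} for P-type, and the two cases of Theorem~\ref{thm:O} for O-type).
If the chosen soliton has height $2c$, we only ask that the exponent of the
weight satisfy $0<\al<2\sqrt{c}$. The further smallness and nondegeneracy
conditions of \cite{Miz24} are not needed. The descriptions of spectra which
are intermediate steps in \cite{Miz24} are neither used nor reproved.

Our starting point is the solution formula
\begin{equation}\label{eq:formula}
u(t,x,y)=-2\int_{\R^2}\pd_x(KK^*)(x,y,t;x',y',0)\,u(0,x',y')\,dx'dy'
\end{equation}
for the linearized equation. Each of $K$ and $K^*$ is a single contour integral
of a Jost solution times a dual Jost solution, and its integrand is a rational
function times the exponential of a real cubic polynomial. When the contours are
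moved to the critical points of the cubic, exponential decay away from the crest
comes down to comparing a few values of the cubic (Lemma~\ref{lem:cubic}). On
the crest, the product of two residues gives the phase shift. The heat kernel
appears where a critical point meets a pole.

Several ingredients are classical. Exponential weights were introduced for KdV
solitons in \cite{PW}. Products of Jost solutions solve the adjoint linearized
equation (see \cite{Lipov}), and they were used in \cite{Sachs,HS} to solve the
linearized KdV equation. The kernels $K$ and $K^*$, line integrals corrected by
residues, are time dependent relatives of the Green function that Boiti,
Pempinelli and Pogrebkov \cite{BPP12} built for the heat operator with a soliton
potential. On the zero background, \eqref{eq:formula} reduces to the known
fundamental solution involving the square of the Airy function
(cf.~\cite{Redekopp}). The asymptotic profile, and the curves which carry the
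orthogonality condition in Theorem~\ref{thm:P23}, come from \cite{Miz24}. What
we add is the factorized formula on a soliton background and the estimates
drawn from it.

\section{Preliminaries}
\subsection{Elastic $2$-line solitons}
Let $\ka_1<\ka_2<\ka_3<\ka_4$, $\bx=(x,y,t)$, $\theta(p)=px+p^2y-p^3t$ and
$\theta_n=\theta(\ka_n)$. We attach an interval to each line soliton:
\[
[\ka_1,\ka_4]\text{ and }[\ka_2,\ka_3]\text{ for P-type,}\qquad
[\ka_1,\ka_2]\text{ and }[\ka_3,\ka_4]\text{ for O-type.}
\]
The two intervals are nested or disjoint. Choose one of them, call it $J$, and
call the other $\tJ$. We say that $J$ is \emph{inner} if $J\subset\tJ$. The
$2$-line soliton is
\begin{equation}\label{eq:tau}
\varphi=2\pd_x^2\log\tau\,,\qquad
\tau=\sum_{\ka_m\in\pd J,\ \ka_n\in\pd\tJ}|\ka_m-\ka_n|e^{\theta_m+\theta_n}\,.
\end{equation}
That is, $\tau=\Wr(e^{\theta_2}+e^{\theta_3},e^{\theta_4}-e^{\theta_1})$ for
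P-type and $\tau=\Wr(e^{\theta_1}+e^{\theta_2},e^{\theta_3}+e^{\theta_4})$ for
O-type (see \cite{CK}). Write
\[
J=[\ka_l,\ka_r]=[a-k,a+k]\,,\qquad c=k^2\,,\qquad z=x+2ay-(3a^2+c)t\,,
\]
so that $\theta_r-\theta_l=2kz$. Define $\ta,\tk,\tc,\tz$ from $\tJ$ in the same
way. After division of $\tau$ by one of its terms, \eqref{eq:tau} expresses
$\varphi$ as a function of $(z,\tz)$, and $\pd_z\varphi$ is the derivative with
$\tz$ fixed.

\subsection{The linearized equation}
We assume throughout that
\begin{equation}\label{eq:alpha}
0<\al<2k\,.
\end{equation}
The letters $C$ and $\eps$ denote positive constants which depend on $\al$ and
the $\ka_n$ and may change from line to line. Let $\calX$ and $\calY$ be the
spaces with norms
\[
\|v\|_\calX=\|e^{\al(x+2ay)}v\|_{L^2(\R^2)}\,,\qquad
\|v\|_\calY=\int_\R\|e^{\al(x+2ay)}v(x,y)\|_{L^2(\R_x)}\,dy\,.
\]
The operator $\pd_x^{-1}=-\int_x^\infty$ is bounded on $\calX$. By a solution of
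\begin{equation}\label{eq:lin}
4\pd_tu+\pd_x^3u+3\pd_x^{-1}\pd_y^2u+6\pd_x(\varphi u)=0\,,\qquad u(0)=u_0\,,
\end{equation}
we mean a distributional solution in $C([0,\infty);\calX)$.

\subsection{Jost solutions}
Let $\pi_{mn}=|\ka_m-\ka_n|e^{\theta_m+\theta_n}/\tau$, with $(m,n)$ as in
\eqref{eq:tau}. These functions and all their derivatives are bounded. Put
\[
\Phi(\bx,p)=e^{\theta(p)}\sum_{m,n}\pi_{mn}(p-\ka_m)(p-\ka_n)\,,\qquad
\Phi^*(\bx,p)=e^{-\theta(p)}\sum_{m,n}\frac{\pi_{mn}}{(p-\ka_m)(p-\ka_n)}\,.
\]
These are the wave function and the adjoint wave function of $\tau$. The only
fact we import from soliton theory is that, for each $p$, they solve
\begin{equation}\label{eq:Lax}
L\Phi=B\Phi=0\,,\qquad L^*\Phi^*=B^*\Phi^*=0\,,
\end{equation}
where $L=-\pd_y+\pd_x^2+\varphi$,
$B=4\pd_t+4\pd_x^3+6\varphi\pd_x+3\varphi_x+6(\log\tau)_{xy}$, and $L^*$, $B^*$
are the formal adjoints (\cite{Dickey}; see also \cite{BPP11}). Let
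$\Phi_n(\bx)=\Phi(\bx,\ka_n)$ and $\Phi_n^*(\bx)=\res_{p=\ka_n}\Phi^*(\bx,p)$.
The next two lemmas are known algebraic identities. We verify them in
Appendix~\ref{app}.

\begin{lemma}\label{lem:product}
If $L\Psi=B\Psi=0$ and $L^*\Psi^*=B^*\Psi^*=0$, then $w=\Psi\Psi^*$ satisfies
\[
\pd_x(4\pd_tw+\pd_x^3w+6\varphi\pd_xw)+3\pd_y^2w=0\,.
\]
\end{lemma}

\begin{lemma}\label{lem:residue}
If $I=[\ka_m,\ka_n]$ is $J$ or $\tJ$, then
\[
R_I(\bx,\bx'):=\Phi_n(\bx)\Phi_n^*(\bx')=-\Phi_m(\bx)\Phi_m^*(\bx')\,.
\]
Moreover, $\psi=\Phi_r\Phi_r^*$ satisfies
$4k\psi=\int_{-\infty}^x\pd_z\varphi\,dx$.
\end{lemma}

\section{The Green function of the linearized equation}
\subsection{Integrals of Airy type}
For two points $\bx$ and $\bx'$ with $t>t'$, let
\begin{gather*}
(X,Y,T)=\bx-\bx'\,,\quad Z=z(\bx)-z(\bx')\,,\quad \tZ=\tz(\bx)-\tz(\bx')\,,\\
\Theta(p)=pX+p^2Y-p^3T\,,\qquad \mu=\frac{Y}{3T}\,.
\end{gather*}
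The cubic $\Theta$ has its inflection point at $\mu$, and
\begin{gather}
\label{eq:cubic}
\Theta(\mu+w)=\Theta(\mu)+Vw-Tw^3\,,\qquad
V=X+\frac{Y^2}{3T}=Z+\frac{(Y-3aT)^2}{3T}+cT\,,\\
\label{eq:vertical}
\Re\Theta(\sigma+is)=\Theta(\sigma)-3T(\mu-\sigma)s^2
\quad\text{for $\sigma,s\in\R$.}
\end{gather}
By partial fractions,
\begin{equation}\label{eq:pf}
\Phi(\bx,p)\Phi^*(\bx',p)
=e^{\Theta(p)}\Bigl(1+\sum_{n=1}^4\frac{b_n(\bx,\bx')}{p-\ka_n}\Bigr)\,,
\end{equation}
where the $b_n$ and all their derivatives are bounded. Let
$R_I^*(\bx,\bx')=R_I(\bx',\bx)$. Lemma~\ref{lem:residue} says that
$R_I=b_ne^{\Theta(\ka_n)}=-b_me^{\Theta(\ka_m)}$. Hence, if $\pd$ is a
derivative in $(\bx,\bx')$ of any order $\ge0$,
\begin{equation}\label{eq:R}
|\pd R_I|\lesssim\exp\bigl(\min_{\pd I}\Theta\bigr)\,,\qquad
|\pd R_I^*|\lesssim\exp\bigl(-\max_{\pd I}\Theta\bigr)\,.
\end{equation}

For $\sigma<\mu<\rho$ different from the $\ka_n$, define
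\begin{equation}\label{eq:K}
\begin{aligned}
K&=F_\sigma+\sum_{I\ni\sigma}R_I\,,&
F_\sigma&=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}
\Phi(\bx,p)\Phi^*(\bx',p)\,dp\,,\\
K^*&=F^*_\rho+\sum_{I\ni\rho}R_I^*\,,&
F^*_\rho&=\frac1{2\pi i}\int_{\rho-i\infty}^{\rho+i\infty}
\Phi(\bx',q)\Phi^*(\bx,q)\,dq\,,
\end{aligned}
\end{equation}
where $I$ ranges over $\{J,\tJ\}$. The integrals converge by
\eqref{eq:vertical}. The residues of the first integrand at the left and right
ends of $I$ are $-R_I$ and $R_I$, and likewise for the second. Therefore
\emph{$K$ and $K^*$ do not depend on $\sigma$ and $\rho$}.

If the integrands of $F_\sigma$ and $F^*_\rho$ are replaced by $e^{\Theta}$ and
$e^{-\Theta}$, then by \eqref{eq:cubic} the integrals become
\[
A=e^{\Theta(\mu)}(3T)^{-1/3}\Ai\bigl((3T)^{-1/3}V\bigr)\,,\qquad
A^*=e^{-\Theta(\mu)}(3T)^{-1/3}\Ai\bigl((3T)^{-1/3}V\bigr)\,.
\]

\begin{lemma}\label{lem:rough}
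Let $\calG=\exp\bigl(-\frac\al2|Z|-\frac{\al}{6T}(Y-3aT)^2\bigr)$. For each
derivative $\pd$ as above there is a constant $C$ such that
\begin{equation}\label{eq:rough}
e^{\al Z}|\pd(KK^*)|\le C(1+|\mu|+T^{-1})^Ce^{CT}\calG\,.
\end{equation}
For $0<T\le1$,
\begin{equation}\label{eq:short}
e^{\al Z}|KK^*-AA^*|\lesssim T^{-1/3}\log(2/T)\,\calG\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\nu=3\al/2$ if $Z\ge0$ and $\nu=\al/2$ if $Z<0$. Take $\sigma=\mu-\delta$
and $\rho=\sigma+\nu$, with $\delta\in[\nu/4,3\nu/4]$ chosen so that both points
are at distance at least $\nu/40$ from all $\ka_n$. By \eqref{eq:cubic},
$\Theta(\sigma)-\Theta(\rho)\le-\nu V+\nu^3T$, so
\[
e^{\al Z+\Theta(\sigma)-\Theta(\rho)}\le e^{CT}\calG\,.
\]
If $\sigma\in I$, then $\mu$ lies in a fixed bounded set and $\Theta''=O(T)$ on
$I$. Comparison of $\Theta$ with its chord gives
$\min_{\pd I}\Theta\le\Theta(\sigma)+CT$. We differentiate \eqref{eq:K} with
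$\sigma$ frozen and use \eqref{eq:vertical}--\eqref{eq:R} to get
\[
|\pd K|\le C(1+|\mu|+T^{-1})^Ce^{\Theta(\sigma)+CT}\,.
\]
For $T\le1$, the same formulas give
\[
|K-A|\lesssim e^{\Theta(\sigma)}
\Bigl(1+\int_\R\frac{e^{-3T\delta s^2}}{1+|s|}\,ds\Bigr)
\lesssim e^{\Theta(\sigma)}\log(2/T)\,.
\]
Finally, $|\Ai(s)|\lesssim\exp(-\frac23s_+^{3/2})\le e^{-bs+b^3/3}$ for every
$b>0$. The choice $b=(3T)^{1/3}\delta$ yields
$|A|\lesssim T^{-1/3}e^{\Theta(\sigma)}$. The same three bounds hold for $K^*$
and $A^*$ with $-\Theta(\rho)$ in place of $\Theta(\sigma)$. Multiplying them
proves the lemma.
\end{proof}

\subsection{The solution formula}
\begin{proposition}\label{prop:formula}
Every solution of \eqref{eq:lin} satisfies \eqref{eq:formula} for $t>0$.
\end{proposition}
\begin{proof}
We first identify the kernel $AA^*$. Plancherel's theorem, applied to
$e^{bs}\Ai(s)=\frac1{2\pi}\int e^{(b+i\xi)^3/3-i\xi s}\,d\xi$, gives
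$\int e^{2bs}\Ai(s)^2\,ds=(8\pi b)^{-1/2}e^{2b^3/3}$ for $b>0$. Hence
\begin{align*}
\int_{\R^2}AA^*e^{\nu X+\beta Y}\,dXdY
&=\frac{e^{\nu^3T/4}}{2\sqrt{3\pi\nu T}}\int_\R e^{\beta Y-\nu Y^2/(3T)}\,dY\\
&=\frac1{2\nu}\exp\Bigl\{\frac T4\Bigl(\nu^3+\frac{3\beta^2}\nu\Bigr)\Bigr\}
\end{align*}
for $\nu>0$ and $\beta\in\R$, and by analyticity for $\Re\nu>0$ and complex
$\beta$. The Fourier modes of $\calX$ are $e^{-\nu x-\beta y}$ with
$\nu=\al+i\xi$, $\beta=2a\nu+i\eta$ and $(\xi,\eta)\in\R^2$. On them the real
part of $\nu^3+3\beta^2/\nu$ is bounded above. Thus
$\mL_0=-\frac14(\pd_x^3+3\pd_x^{-1}\pd_y^2)$ generates a strongly continuous
semigroup on $\calX$, and convolution with $-2AA^*$ is $\pd_x^{-1}e^{T\mL_0}$.

Now fix $\bx$. As functions of $\bx'$, the kernel $K^*$ is annihilated by $L$
and $B$, and $K$ is annihilated by $L^*$ and $B^*$. So $w=KK^*$ solves the
equation of Lemma~\ref{lem:product} for $t'<t$. By \eqref{eq:rough},
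$e^{-\al(x'+2ay')}w$ is a Schwartz function of $(x',y')$ which depends smoothly
on $t'$. Integrating its equation from $x'=-\infty$, we see that $w$ solves the
adjoint of \eqref{eq:lin}. Since $e^{\al(x+2ay)}u$ is $C^1$ in time with values
in $H^{-3}(\R^2)$, the integral
\[
v(\bx)=-2\int_{\R^2}(KK^*)(\bx,\bx')\,u(t',x',y')\,dx'dy'
\]
does not depend on $t'\in[0,t)$.

Let $t'\uparrow t$. We have $\int\calG\,dXdY=CT^{1/2}$. By \eqref{eq:short} and
Young's inequality, the operator with kernel $KK^*-AA^*$ has norm
$O(T^{1/6}\log(2/T))$ on $\calX$. Therefore
\[
v(\cdot,t)=\lim_{t'\uparrow t}\pd_x^{-1}e^{(t-t')\mL_0}u(t')=\pd_x^{-1}u(t)
\quad\text{in $\calX$.}
\]
Taking $t'=0$ in the definition of $v$ and differentiating in $x$ gives
\eqref{eq:formula}.
\end{proof}

\section{Asymptotics of the Green function}
From now on $t'=0$ and $T=t\ge1$. Let $H_t(y)=(4\pi t)^{-1/2}e^{-y^2/(4t)}$. Let
$W_t(y)=\frac12$ for $(2\ka_l+\ka_r)t\le y\le(\ka_l+2\ka_r)t$, that is, for
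$|y-3at|\le kt$, and let $W_t(y)=0$ elsewhere. Put
\[
G_J=2(H_{T/(2k)}*W_T)(Y)\,\psi(\bx)\psi(\bx')\,,\qquad Y_\pm=Y-(3a\pm k)T\,.
\]
We call a kernel $G(\bx,\bx')$ \emph{negligible} on a set if
$e^{\al Z}|\pd_xG|\le Ce^{-\eps(T+|Y|+|Z|)}$ there. We call it a
\emph{remainder} on the set if it satisfies the weaker bound
\begin{equation}\label{eq:remainder}
e^{\al Z}|\pd_xG|\le Ce^{-\eps|Z|}
\Bigl(T^{-1/2}\sum_\pm e^{-\eps Y_\pm^2/T}+e^{-\eps(T+|Y|)}\Bigr)\,.
\end{equation}

\begin{proposition}\label{prop:outer}
If $J$ is not inner, then $KK^*-G_J$ is a remainder on $\{T\ge1\}$.
\end{proposition}
The proof has two parts, one away from the crest and one near it.

\subsection{Decay away from the crest}
Let $\sigma_0\le\rho_0$ be the real parts of the two zeros of $\Theta'$. Their
midpoint is $\mu$. The cubic $\Theta$ is strictly increasing on
$[\sigma_0,\rho_0]$ and strictly decreasing on either side. Call $(I,I^*)$ an
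\emph{admissible pair} if
\[
\sigma_0\in I\in\bigl\{\{\sigma_0\},J,\tJ\bigr\}\,,\qquad
\rho_0\in I^*\in\bigl\{\{\rho_0\},J,\tJ\bigr\}\,,
\]
and put
\[
E(I,I^*)=\min_{\pd I}\Theta-\max_{\pd I^*}\Theta+\al Z\,.
\]

\begin{lemma}\label{lem:criterion}
Let $\Omega$ be a relatively closed cone in $\{(X,Y,T)\mid T>0\}$. If
$E(I,I^*)<0$ at every point of $\Omega$ for every admissible pair, then $KK^*$
is negligible on $\Omega$.
\end{lemma}
\begin{proof}
By \eqref{eq:rough}, $KK^*$ is negligible on $\{|Y|+|Z|\ge MT\}$ if $M$ is
large. The remaining directions form a compact set, so it is enough to treat a
conic neighborhood of one point of $\Omega$. At that point choose
$\sigma<\sigma_0$ and $\rho>\rho_0$ very close to $\sigma_0$ and $\rho_0$, and
keep them fixed. Each of $J$ and $\tJ$ that contains $\sigma$ then contains
$\sigma_0$, and likewise for $\rho$. In a small conic neighborhood,
\eqref{eq:vertical} and \eqref{eq:pf} give
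\[
|F_\sigma|+|\pd_xF_\sigma|\lesssim e^{\Theta(\sigma)}\,,\qquad
|F^*_\rho|+|\pd_xF^*_\rho|\lesssim e^{-\Theta(\rho)}\,.
\]
Multiply out \eqref{eq:K} and use \eqref{eq:R}. Each term of
$e^{\al Z}\pd_x(KK^*)$ is bounded by a constant times the exponential of a
continuous function of $(X,Y,T)$ which is homogeneous of degree one. At the given
point this function is as close as we like to some $E(I,I^*)$, and so it is
negative. Hence it is at most $-\eps T$ in a conic neighborhood.
\end{proof}

The sign of $E$ follows from monotonicity alone. Recall that
$2kZ=\Theta(\ka_r)-\Theta(\ka_l)$.

\begin{lemma}\label{lem:cubic}
Let $D\supset J$ be an interval, and let $\sigma\le\rho$ be points of $D$.
Suppose that $\Theta$ is strictly increasing on $[\sigma,\rho]$ and strictly
decreasing on $D\cap(-\infty,\sigma]$ and on $D\cap[\rho,\infty)$. Let
$I\ni\sigma$ and $I^*\ni\rho$ be compact subintervals of $D$, possibly points,
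which are nested or disjoint. Then $E(I,I^*)<0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $Z<0$.
\item[(b)] Each of $I$ and $I^*$ is contained in $J$ or disjoint from $J$, and
either $Z>0$, or $Z=0$ and $[\sigma,\rho]\not\subset J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $I$ and $I^*$ are disjoint, then $\sigma\le\max I<\min I^*\le\rho$. If
$I\subset I^*$, then $\min I^*\le\min I\le\sigma$. If $I^*\subset I$, then
$\rho\le\max I^*\le\max I$. In each case, $\Theta$ is no larger at the indicated
end of $I$ than at the indicated end of $I^*$. So $E\le\al Z<0$.

(b) Since $Z\ge0$, we have $\sigma<\ka_r$ and $\rho>\ka_l$. If $\sigma\in J$,
then $\ka_l\le\min I\le\sigma$. Otherwise $\sigma\le\max I<\ka_l<\rho$. Thus
$\min_{\pd I}\Theta\le\Theta(\ka_l)$, strictly if $\sigma\notin J$.
Symmetrically, $\max_{\pd I^*}\Theta\ge\Theta(\ka_r)$, strictly if
$\rho\notin J$. So $E\le(\al-2k)Z$, strictly if $[\sigma,\rho]\not\subset J$.
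Now use \eqref{eq:alpha}.
\end{proof}

Since $\Theta'(\ka_l)=Z-2kY_-$ and $\Theta'(\ka_r)=Z+2kY_+$, the case left out
in (b) is confined to a segment of directions:
\begin{equation}\label{eq:segment}
Z=0\ \text{ and }\ [\sigma_0,\rho_0]\subset J
\quad\Longrightarrow\quad|Y-3aT|\le kT\,.
\end{equation}

\subsection{The profile near the crest}
Let $K_J=K-R_{\tJ}$ and $K_J^*=K^*-R^*_{\tJ}$ if $J$ is inner. Otherwise let
$K_J=K$ and $K_J^*=K^*$. For a small $\eps_0>0$, let
\[
\calC=\{|Z|<\eps_0T\,,\ |Y-3aT|<2kT\}\,.
\]

\begin{lemma}\label{lem:crest}
If $\eps_0$ is small enough, then $K_JK_J^*-G_J$ is a remainder on $\calC$, and
$G_J$ is negligible outside $\calC$.
\end{lemma}
\begin{proof}
Let $\al_0=\min\{\al,2k-\al\}$. By \eqref{eq:R}, each of the kernels
\begin{equation}\label{eq:three}
R_JR_J^*=\psi(\bx)\psi(\bx')\,,\qquad R_Je^{-\Theta(\ka_r)}\,,\qquad
R_J^*e^{\Theta(\ka_l)}
\end{equation}
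is $O(e^{-\al Z-\al_0|Z|})$, and so is its $x$-derivative. The function
$H_{T/(2k)}*W_T$ is bounded, and it is $O(e^{-\eps(T+|Y|)})$ for
$|Y-3aT|\ge2kT$. This proves the second assertion.

On $\calC$ we have $|\mu-a|<2k/3$. So $K_J=F_\sigma$ for $\sigma$ slightly
smaller than $\ka_l$, whether or not $J$ is inner. Substitute $p=\ka_l+w$. Then
$\Theta(p)=\Theta(\ka_l)+P+Q$, where
\[
P=-2kY_-w+2kTw^2\,,\qquad Q=Zw+Y_-w^2-Tw^3\,.
\]
The bracket in \eqref{eq:pf} equals $b_l/w+\chi(w)$, where $\chi$ and
$\pd_x\chi$ are holomorphic and bounded in a fixed strip around $i\R$. With
$N(y)=\int_{-\infty}^yH_{T/(2k)}$, we have
\[
\frac1{2\pi i}\int_{\Re w=\sigma-\ka_l}e^P\,\frac{dw}w=-N(Y_-)\,,
\]
because the two sides have the same derivative in $Y_-$ and vanish as
$Y_-\to-\infty$. Since $R_J=-b_le^{\Theta(\ka_l)}$, it follows that
\[
K_J=N(Y_-)R_J+e^{\Theta(\ka_l)}\calE_-\,,\qquad
\calE_-=\frac1{2\pi i}\int\Bigl(b_l\frac{e^{P+Q}-e^P}w+\chi e^{P+Q}\Bigr)dw\,.
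\]
The last integrand has no pole in the strip. We move the line to
$w=\delta Y_-/T+is$, $s\in\R$, where $\delta>0$ is small and fixed. As
$-kT<Y_-<3kT$,
\begin{align*}
\Re P&=-2k\delta(1-\delta)Y_-^2/T-2kTs^2\,,\\
\Re Q&=\delta ZY_-/T+\delta^2(1-\delta)Y_-^3/T^2-(1-3\delta)Y_-s^2\\
&\le3k\delta|Z|+3k\delta^2Y_-^2/T+kTs^2\,.
\end{align*}
Thus $\Re P$ and $\Re(P+Q)$ are both at most
$3k\delta|Z|-k\delta Y_-^2/T-kTs^2$. Moreover,
\[
|e^{P+Q}-e^P|\le|Q|\max\{|e^P|,|e^{P+Q}|\}\,,\qquad
|Q/w|\lesssim|Z|+Y_-^2/T+Ts^2\,,
\]
and $\pd_xP=0$, $\pd_xQ=w$. Integration in $s$ gives the case of the lower sign in
\begin{equation}\label{eq:E}
|\calE_\pm|+|\pd_x\calE_\pm|\lesssim
T^{-1/2}\exp\Bigl(4k\delta|Z|-\frac{k\delta Y_\pm^2}{2T}\Bigr)\,.
\end{equation}
For $K_J^*$, substitute $q=\ka_r-w$. Then $\Theta(\ka_r)-\Theta(q)$ is $P+Q$
with $-Y_+$ in place of $Y_-$, and $-kT<-Y_+<3kT$. The same computation gives
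\[
K_J^*=N(-Y_+)R_J^*+e^{-\Theta(\ka_r)}\calE_+
\]
with $\calE_+$ satisfying \eqref{eq:E}.

Take $8k\delta\le\al_0$ and multiply the two expansions. The two mixed terms are
remainders by \eqref{eq:three} and \eqref{eq:E}. Since $Y_--Y_+=2kT$, the term
containing $\calE_-\calE_+$ contributes $O(e^{C|Z|-k^3\delta T})$ to the left
side of \eqref{eq:remainder}. It is negligible on $\calC$ if $\eps_0$ is small.
Finally,
\[
N(Y_-)N(-Y_+)=\{N(Y_-)-N(Y_+)\}+N(Y_+)N(-Y_-)\,.
\]
The first term equals $2(H_{T/(2k)}*W_T)(Y)$. The second is $O(e^{-\eps T})$,
because one of $Y_+$ and $-Y_-$ is at most $-kT$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
Since $J$ is not inner, each member of an admissible pair is contained in $J$ or
disjoint from $J$. By Lemma~\ref{lem:cubic} with $D=\R$ and by
\eqref{eq:segment}, the complement of $\calC$ satisfies the hypothesis of
Lemma~\ref{lem:criterion}. So $KK^*$ is negligible there.
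Lemma~\ref{lem:crest} supplies the rest.
\end{proof}

\section{Linear stability of $2$-line solitons of P-type}
For $u_0\in\calY$, let
\[
f(y)=-\frac1{4c}\int_\R u_0(x,y)
\Bigl(\int_{-\infty}^x\pd_z\varphi(x',y,0)\,dx'\Bigr)dx\,.
\]
All the theorems assert the same estimate, namely
\begin{equation}\label{eq:AS}
\bigl\|e^{\al z}\bigl\{u(t)-(H_{t/(2\sqrt c)}*W_t*f)(y)\,\pd_z\varphi\bigr\}
\bigr\|_{L^2(\R^2)}\le Ct^{-1/4}\|u_0\|_\calY\quad\text{for $t\ge1$.}
\end{equation}

\subsection{Asymptotic linear stability around the $[1,4]$-soliton}
\begin{theorem}\label{thm:P14}
Let $\varphi$ be of P-type, $J=[\ka_1,\ka_4]$ and $0<\al<\ka_4-\ka_1$. Then
every solution of \eqref{eq:lin} with $u_0\in\calX\cap\calY$ satisfies
\eqref{eq:AS}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:residue}, $\pd_z\varphi=4k\pd_x\psi$ and
$f=-k^{-1}\int u_0\psi|_{t=0}\,dx$. Proposition~\ref{prop:formula} therefore
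gives
\begin{equation}\label{eq:difference}
u(t)-(H_{t/(2\sqrt c)}*W_t*f)\,\pd_z\varphi
=-2\int_{\R^2}\pd_x(KK^*-G_J)\,u_0\,dx'dy'\,.
\end{equation}
If a kernel $G$ satisfies $e^{\al Z}|G|\le g(Z,Y)$, or
$e^{\al Z}|G|\le g(\tZ,Y)$, then Minkowski's inequality in $y'$ and in the first
argument of $g$ shows that
\begin{equation}\label{eq:Mink}
\Bigl\|e^{\al z}\int_{\R^2}G\,u_0\,dx'dy'\Bigr\|_{L^2(\R^2)}
\le\|u_0\|_\calY\int_\R\|g(s,\cdot)\|_{L^2(\R)}\,ds\,.
\end{equation}
When $g$ is the right side of \eqref{eq:remainder}, the last integral is
$O(t^{-1/4})$. So \eqref{eq:AS} follows from Proposition~\ref{prop:outer}.
\end{proof}

\subsection{Asymptotic linear stability around the $[2,3]$-soliton}
Now let $J=[\ka_2,\ka_3]$ and $\tJ=[\ka_1,\ka_4]$. As in \cite{Miz24}, the two
line solitons are not parallel, that is, $d:=a-\ta\ne0$. Note that
$\tk>k+|d|$. Together with \eqref{eq:alpha}, this implies
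\begin{equation}\label{eq:ineq}
\tc-2\al|d|>\max\{(k-|d|)^2,(\tk-\al)^2\}\,,\qquad
\tc+2\al|d|<(\tk+\al)^2\,.
\end{equation}
Using principal square roots, let
\[
\gamma_\pm(\eta)=\sqrt{\tc\pm2\al d+i\eta}\,,\qquad
\gamma(\eta)=\sqrt{\tc+2\al|d|+i\eta}\,.
\]
For real $\eta$ we have $\al-\tk<\gamma_\pm(0)\le\Re\gamma_\pm\le\Re\gamma$, and
$\Re\gamma$ increases with $|\eta|$. Define $\eta_*>0$ by
$\Re\gamma(\eta_*)=\tk+\al$.

\begin{theorem}\label{thm:P23}
Let $\varphi$ be of P-type, $J=[\ka_2,\ka_3]$, $d\ne0$ and $0<\al<\ka_3-\ka_2$.
There is an $\eta'\in(0,\eta_*)$ with the following property. If
$u_0\in\calX\cap\calY$ and
\begin{equation}\label{eq:orth}
\int_{\R^2}u_0\,\Phi_4^*\,\Phi(\cdot,\ta+\gamma_+(\eta))\big|_{t=0}\,dxdy
=\int_{\R^2}u_0\,\Phi_4\,\Phi^*(\cdot,\ta-\gamma_-(\eta))\big|_{t=0}\,dxdy=0
\end{equation}
for all $\eta\in[-\eta',\eta']$, then every solution of \eqref{eq:lin}
satisfies \eqref{eq:AS}.
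\end{theorem}

\begin{remark}\label{rem:orth}
The functions paired with $u_0$ in \eqref{eq:orth} are bounded by constant
multiples of
\[
\exp\{\al z+(\Re\gamma_\pm-\al)\tz-\tk|\tz|\}\le e^{\al z-\eps|\tz|}\,.
\]
So the integrals converge absolutely, uniformly for $|\eta|\le\eta'$. In
\cite{Miz24}, $u_0$ is required to be orthogonal to two adjoint modes
$g^{2,*}_{2,1}$ and $g^{2,*}_{2,2}$ at the parameter $\eta+2i\al d$. By their
definition, the complex conjugates of these modes span the same space as
$\Phi_4^*\Phi(\cdot,\ta+\gamma_+(-\eta))$ and
$\Phi_4\Phi^*(\cdot,\ta-\gamma_-(\eta))$. Thus \eqref{eq:orth} is the same
condition.
\end{remark}

Condition \eqref{eq:orth} allows us to subtract a part of the Green function.
Let $\Gamma_\pm$ be the hyperbolas $\ta\pm\gamma_\pm(\R)$, oriented upward, and
let
\[
S=\frac{R_{\tJ}}{2\pi i}\int_{\Gamma_+}\Phi(\bx',q)\Phi^*(\bx,q)\,dq
+\frac{R^*_{\tJ}}{2\pi i}\int_{\Gamma_-}\Phi(\bx,p)\Phi^*(\bx',p)\,dp\,.
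\]
Write $S=S_{low}+S_{high}$, where $S_{low}$ is the contribution of
$|\eta|\le\eta'$. By \eqref{eq:orth} and Fubini's theorem,
\begin{equation}\label{eq:low}
\int_{\R^2}\pd_xS_{low}\,u_0\,dx'dy'=0\,.
\end{equation}
The lines in \eqref{eq:K} can be bent into $\Gamma_-$ and $\Gamma_+$, since by
\eqref{eq:cubic} the integrands have Gaussian decay in between. If $d>0$, then
\eqref{eq:ineq} shows that $\Gamma_-$ meets $\R$ in $(\ka_1,\ka_2)$, while
$\Gamma_+$ meets $\R$ in $(\ka_4,\infty)$. So $S=R_{\tJ}K^*+R^*_{\tJ}K_J$. If
$d<0$, the crossings lie in $(-\infty,\ka_1)$ and $(\ka_3,\ka_4)$, so
$S=R_{\tJ}K_J^*+R^*_{\tJ}K$. In both cases,
\begin{equation}\label{eq:split}
KK^*=K_JK_J^*+S\,.
\end{equation}

To estimate $S$, we use the identities
\begin{gather}
\notag
\Theta(\ta+w)=\tfrac12\{\Theta(\ka_1)+\Theta(\ka_4)\}+w\tZ
+(w^2-\tc)(Y-3\ta T-wT)\,,\\
\label{eq:ZZ}
Z=\tZ+2d(Y-3\ta T)-(3d^2+c-\tc)T\,.
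\end{gather}
They give
\begin{equation}\label{eq:phase}
\begin{aligned}
\al Z+\min_{\pd\tJ}\Theta-\Theta(\ta+\gamma_+)&=\Lambda_+-i\eta(Y-3\ta T)\,,\\
\al Z-\max_{\pd\tJ}\Theta+\Theta(\ta-\gamma_-)&=\Lambda_-+i\eta(Y-3\ta T)\,,
\end{aligned}
\end{equation}
where
\[
\Lambda_\pm(\eta)=(\al-\gamma_\pm)\tZ-\tk|\tZ|+T\lambda_\pm\,,\qquad
\lambda_\pm=\gamma_\pm(\gamma_\pm^2-\tc)-\al(3d^2+c-\tc)\,.
\]
By \eqref{eq:pf} and \eqref{eq:R}, each of $e^{\al Z}\pd_xS$,
$e^{\al Z}\pd_xS_{low}$ and $e^{\al Z}\pd_xS_{high}$ is therefore a finite sum
of terms
\begin{equation}\label{eq:terms}
b(\bx,\bx')\int m(\eta)\,e^{\Lambda_\pm(\eta)\mp i\eta(Y-3\ta T)}\,d\eta\,,
\end{equation}
integrated over the corresponding range of $\eta$. Here $b$ is bounded, and $m$
is a fixed function, holomorphic and bounded in a strip around $\R$.

Let $\Omega_\pm=\{\pm(\tZ+4\tc T)\ge0\}$. The next two lemmas control
$S_{high}$ and $K_JK_J^*$ on $\Omega_+$, and $S_{low}$ and $KK^*$ on $\Omega_-$.

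\begin{lemma}\label{lem:Lambda}
If $\eta'<\eta_*$ is close enough to $\eta_*$, then
$\Re\Lambda_\pm(\eta)\le-\eps(T+|\tZ|+|\eta|)$ for both signs, on $\Omega_+$
when $|\eta|\ge\eta'$, and on $\Omega_-$ when $|\eta|\le\eta'$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the one of $\lambda_\pm$ that corresponds to $\gamma$. Then
$\Re\lambda_\pm\le\Re\lambda$, because
\[
\Re\{\gamma_\pm(\gamma_\pm^2-\tc)\}
=\pm2\al d\,\Re\gamma_\pm-\frac{\eta^2}{2\Re\gamma_\pm}\,.
\]
Write $\gamma=\tk+w$ and $w=\xi+is$, so that $\xi>0$. From
$\gamma(\gamma^2-\tc)=w^3+3\tk(\gamma^2-\tc)-4\tc w$ we get
\[
\Re\lambda=4\tc(\al-\xi)-\Delta\,,\qquad
\Delta=\al\{3(\tk-|d|)^2+c\}-\xi^3+3\xi s^2\,.
\]
If $\xi\le\al$, then $\Delta\ge\al(4c-\al^2)>0$. If $\xi\ge\al$, then
$s^2=\xi^2+2\tk\xi-2\al|d|\ge\xi^2$, and $\Delta\ge2\xi^3$. Since
$\xi\sim|\eta/2|^{1/2}$ for large $|\eta|$, we have $\Delta\ge\eps(1+|\eta|)$.
Moreover,
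\[
\Re\Lambda_\pm\le
\begin{cases}
(\al-\xi)(\tZ+4\tc T)-\Delta T&\text{if $\tZ\le0$,}\\
-\eps\tZ+4\tc(\al-\xi)T-\Delta T&\text{if $\tZ\ge0$.}
\end{cases}
\]
Choose $\eta'$ with $0<4\tc(\al-\xi(\eta'))\le\frac12\inf\Delta$. For
$|\eta|\ge\eta'$, the bound on $\Omega_+$ is at most
$-\eps\max\{\tZ,0\}-\Delta T/2$. For $|\eta|\le\eta'$, the bound on $\Omega_-$
is at most $-\eps|\tZ+4\tc T|-\Delta T$. Both imply the claim.
\end{proof}

\begin{lemma}\label{lem:inner}
The kernel $K_JK_J^*$ is negligible on $\Omega_+\setminus\calC$, and $KK^*$ is
negligible on $\Omega_-$.
\end{lemma}
\begin{proof}
Let $p_1$ and $p_2$ be the zeros of $\Theta'$. Averaging
$\Theta'=-3T(p-p_1)(p-p_2)$ over $J$ and over $\tJ$ gives
\begin{equation}\label{eq:mean}
Z=-T\{3(p_1-a)(p_2-a)+c\}\,,\qquad
\tZ+4\tc T=3T\{\tc-(p_1-\ta)(p_2-\ta)\}\,.
\end{equation}

Consider $\Omega_+$ first. In a narrow strip around $\R$ we have
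$\Re\lambda_\pm\le C-\eps|\eta|^{3/2}$ and $\Re\gamma_\pm\ge\al-\tk+\eps$. Hence
$\Re\Lambda_\pm\le CT-\eps(|\tZ|+|\eta|)$ there. Moving the path in
\eqref{eq:terms} up or down, we obtain
$e^{\al Z}|\pd_xS|\lesssim e^{CT-\eps(|\tZ|+|Y|)}$. By \eqref{eq:rough} and
\eqref{eq:split}, $K_JK_J^*$ is negligible on $\Omega_+\cap\{|Y|+|Z|\ge MT\}$
for large $M$.

For the remaining directions we repeat the local argument of
Lemma~\ref{lem:criterion}, now with
\[
K_J=F_\sigma+1_{\sigma\in J}R_J-1_{\sigma\notin\tJ}R_{\tJ}\,,\qquad
K_J^*=F^*_\rho+1_{\rho\in J}R^*_J-1_{\rho\notin\tJ}R^*_{\tJ}\,.
\]
On $\Omega_+$, \eqref{eq:mean} gives $\sigma_0\le\ka_4$ and $\rho_0\ge\ka_1$.
As $\sigma$ is slightly smaller than $\sigma_0$, the term $R_{\tJ}$ occurs only
if $\sigma_0\le\ka_1$. In that case both $\Theta(\sigma_0)$ and
$\min_{\pd\tJ}\Theta$ are at most $\Theta(\ka_1)$. The symmetric statement holds
for $K_J^*$. Put $\sigma_1=\max\{\sigma_0,\ka_1\}$ and
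$\rho_1=\min\{\rho_0,\ka_4\}$. It then suffices to have $E(I,I^*)<0$ whenever
$\sigma_1\in I\in\{\{\sigma_1\},J\}$ and $\rho_1\in I^*\in\{\{\rho_1\},J\}$.
Outside $\calC$ this follows from \eqref{eq:segment} and Lemma~\ref{lem:cubic},
applied to $D=\tJ$ and the points $\sigma_1\le\rho_1$.

On $\Omega_-$ we check the hypothesis of Lemma~\ref{lem:criterion}. By
Lemma~\ref{lem:cubic}(a) we may assume $Z\ge0$. Then \eqref{eq:mean} shows that
the zeros are real, that $\sigma_0<a<\rho_0$, and that
$(\sigma_0-\ta)(\rho_0-\ta)\ge\tc$. Suppose $d>0$. Then $0<\sigma_0-\ta<d<\tk$,
so $\rho_0>\ka_4$ and $I^*=\{\rho_0\}$. Lemma~\ref{lem:cubic}(b) applies unless
$I=\tJ$. Since $\Theta(\rho_0)$ is the maximum of $\Theta$ on
$[\sigma_0,\infty)$, it is at least $\Theta(\ta+\gamma_+(0))$. By
\eqref{eq:phase} and Lemma~\ref{lem:Lambda},
\[
E(\tJ,\{\rho_0\})\le\Lambda_+(0)<0\,.
\]
If $d<0$, then in the same way $\sigma_0<\ka_1$, and the only pair not covered
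by Lemma~\ref{lem:cubic}(b) satisfies $E(\{\sigma_0\},\tJ)\le\Lambda_-(0)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P23}]
Take $\eta'$ from Lemma~\ref{lem:Lambda}. By \eqref{eq:low}, the kernel
$KK^*-G_J$ in \eqref{eq:difference} may be replaced by $KK^*-G_J-S_{low}$. By
\eqref{eq:split}, the $x$-derivative of the latter equals
\[
\pd_x(K_JK_J^*-G_J)+\pd_xS_{high}\ \text{ on $\Omega_+$,}\qquad
\pd_x(KK^*-G_J)-\pd_xS_{low}\ \text{ on $\Omega_-$.}
\]
On $\calC$, \eqref{eq:ZZ} gives
$\tZ+4\tc T\ge(3\tc-3d^2-4k|d|+c-\eps_0)T>0$ for small $\eps_0$. So $\calC$ does
not meet $\Omega_-$. By Lemmas~\ref{lem:crest} and \ref{lem:inner},
$K_JK_J^*-G_J$ is a remainder on $\Omega_+$, and $KK^*-G_J$ is a remainder on
$\Omega_-$. By \eqref{eq:Mink}, they contribute $O(t^{-1/4})\|u_0\|_\calY$.

It remains to treat $S_{high}$ on $\Omega_+$ and $S_{low}$ on $\Omega_-$. For
fixed $\tZ$ and $T$, the integral in \eqref{eq:terms} is a Fourier transform
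evaluated at $Y-3\ta T$. By Plancherel's theorem and Lemma~\ref{lem:Lambda}, its
$L^2$-norm in $Y$ is $O(e^{-\eps(T+|\tZ|)})$. By \eqref{eq:Mink}, these terms
contribute $O(e^{-\eps t})\|u_0\|_\calY$.
\end{proof}

\section{Linear stability of $2$-line solitons of O-type}
\begin{theorem}\label{thm:O}
Let $\varphi$ be of O-type, let $J$ be $[\ka_1,\ka_2]$ or $[\ka_3,\ka_4]$, and
let $0<\al<\ka_r-\ka_l$. Then every solution of \eqref{eq:lin} with
$u_0\in\calX\cap\calY$ satisfies \eqref{eq:AS}.
\end{theorem}
\begin{proof}
The two intervals are disjoint, so $J$ is not inner. The estimate follows from
Proposition~\ref{prop:outer}, \eqref{eq:difference} and \eqref{eq:Mink}.
\end{proof}

\begin{remark}
The two theorems of \cite{Miz24} for P-type assume, among other things, that
$\al<(\ka_3-\ka_2)/2$. The two for O-type assume \eqref{eq:alpha} together with
further bounds on $\al$. Hence Theorems~\ref{thm:P14}, \ref{thm:P23} and
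\ref{thm:O} contain all four. In the arXiv version of \cite{Miz24}, the heat
kernel in the theorem for the $[3,4]$-soliton is printed with the constant $c$
of the $[1,2]$-soliton. We read this as a misprint for the constant of the
$[3,4]$-soliton, which is the one that appears in \eqref{eq:AS}.
\end{remark}

\appendix
\section{Proof of Lemmas~\ref{lem:product} and \ref{lem:residue}}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $j=\Psi_x\Psi^*-\Psi\Psi^*_x$, $s_1=\Psi_{xxx}\Psi^*+\Psi\Psi^*_{xxx}$ and
$s_2=\Psi_{xx}\Psi^*_x+\Psi_x\Psi^*_{xx}$. The equations $L\Psi=L^*\Psi^*=0$
give $w_y=j_x$ and $j_y=s_1-s_2+2\varphi_xw$. The equations $B\Psi=B^*\Psi^*=0$
give $4w_t=-4s_1-6\varphi w_x-6\varphi_xw$. Since $w_{xxx}=s_1+3s_2$, we obtain
$4w_t+w_{xxx}+6\varphi w_x=-3j_y$. Now differentiate in $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:residue}]
Since either interval can be chosen as $J$, we may take $I=J$. The intervals are
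nested or disjoint, so the sign $\varsigma$ of $(\ka_l-\ka_n)(\ka_r-\ka_n)$ is
the same at both ends $\ka_n$ of $\tJ$. Let
\begin{gather*}
g=\sum_{\ka_n\in\pd\tJ}\sgn(\ka_r-\ka_n)e^{\theta_n}\,,\qquad
\tau_l=\varsigma(\ka_l-\pd_x)g\,,\qquad\tau_r=(\ka_r-\pd_x)g\,,\\
h=(\ka_r-\pd_x)\tau_l=\varsigma(\ka_l-\pd_x)\tau_r\,.
\end{gather*}
Then $\tau=e^{\theta_l}\tau_l+e^{\theta_r}\tau_r$, and the definitions of $\Phi$
and $\Phi^*$ give
\[
\Phi_r=-\varsigma\Phi_l=\frac{2ke^{\theta_l+\theta_r}h}\tau\,,\qquad
\Phi_r^*=\varsigma\Phi_l^*=\frac g\tau\,.
\]
This proves the first assertion, and shows that $\psi=O(e^{-2k|z|})$. Since
$\tau_r-\varsigma\tau_l=2kg$,
\[
\pd_x\frac{e^{\theta_r}\tau_r}\tau
=\frac{e^{\theta_l+\theta_r}}{\tau^2}\,h(\tau_r-\varsigma\tau_l)=\psi\,.
\]
On the other hand, $\pd_z\varphi=4k\pd_x^2(e^{\theta_r}\tau_r/\tau)$ because
$\theta_r-\theta_l=2kz$. Hence $\pd_z\varphi=4k\pd_x\psi$, and integration in
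$x$ gives the second assertion.
\end{proof}

\end{document}
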